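\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,thm-restate,xspace}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CCF}{\textsc{$\C$-Coalition Formation}\xspace}
\newcommand{\CCFw}{\textsc{Weighted $\C$-Coalition Formation}\xspace}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{frontmatter}
\title{The Optimal Dependence on Treewidth for Forming Coalitions of Constrained Maximum Size}
\author{Claude}
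\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ agents must be divided into teams of at most $\C$ members, so that the total utility of the pairs sharing a team is as large as possible. Fioravantes, Gahlawat and Melissinos solved this problem in time $(k\C)^{\bO(k)}n^{\bO(1)}$ on graphs of treewidth $k$, and asked whether the factor $k$ can be removed from the base.

We determine the base for every $\C\ge 3$. It is $\beta=\max\{\C,\,k^{1-1/(\C-2)}\}$. Given a tree decomposition of width $k$ and polynomially bounded weights, we solve the problem in time $\beta^{k+o(k)}n^{\bO(1)}$. Time $\beta^{(1-\eps)k}n^{\bO(1)}$ is impossible under the Primal Pathwidth SETH, even without weights and on path decompositions, whether $\C$ is constant or grows with $k$. In that setting the lower bound is equivalent to the hypothesis. The algorithm also handles weights given in binary when the decomposition is a path or $4\le\C\le\sqrt k$. Extending it to binary weights in general would solve \textsc{Weighted Max Cut} on $N$ vertices in time $\bO^*(1.71^N)$.
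\end{abstract}
\end{frontmatter}

\section{Introduction}

In a hedonic game, agents are partitioned into coalitions and each agent cares only about the members of its own coalition~\cite{DG80}. In the symmetric additively separable case~\cite{BJ02}, the agents are the vertices of a graph and the weight of an edge is the utility that its endpoints have for each other. When the weights are non-negative and a coalition may have at most $\C$ members, maximizing the social welfare is the \CCFw problem. We write \CCF for the case of unit weights. This is a matching problem for $\C=2$, and it is \textsf{NP}-hard already for $\C=3$~\cite{LAH23}.

Fioravantes, Gahlawat and Melissinos~\cite{FGM25} studied the problem under structural parameters. Their main result is an algorithm with running time $(k\C)^{\bO(k)}n^{\bO(1)}$ for graphs of treewidth $k$. It keeps about $(k\C)^k$ states per bag and spends about $(k\C^2)^k$ steps on a join. The unweighted problem is also known as \textsc{$\mathcal T_{\C+1}$-Free Edge Deletion}, for which Enright and Meeks~\cite{EM18} gave the bound $\bO((k\C)^{2k}n)$. See~\cite{GML26} for recent work under that name.

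The lower bound of~\cite{FGM25} excludes time $(\C\cdot\mathrm{vc})^{o(\mathrm{vc}+\C)}n^{\bO(1)}$ under the Exponential Time Hypothesis (ETH), where $\mathrm{vc}$ is the vertex cover number. It leaves the constant in the exponent open, and it uses instances with $\C\ge k$. The authors ask whether time $\C^{\bO(k)}n^{\bO(1)}$ is possible when $\C<k$.

Recent preprints are reported to refute the ETH (see the account in~\cite{GMOPRZ26}), so we do not use it. Let $\sigma\in[0,1]$ be the infimum of all $\alpha\geq 0$ such that a $3$-CNF formula $\phi$, given with a path decomposition of width $p$ of its primal graph, can be decided in time $2^{\alpha p}|\phi|^{\bO(1)}$. The \emph{Primal Pathwidth SETH} (pw-SETH) of Lampis~\cite{L25} states that $\sigma=1$. The weaker \emph{pw-ETH}~\cite{pwETH} excludes time $2^{o(p)}|\phi|^{\bO(1)}$. To our knowledge both are open. Our main lower bound is stated in terms of $\sigma$ and holds whatever its value.

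\subsection*{Our contribution}

For $\C\ge3$ and $k\ge1$, define
\[
\beta=\beta(\C,k)=\max\bigl\{\C,\;k^{1-1/(\C-2)}\bigr\}.
\]
For large $k$, the capacities $3,4,5,6,\dots$ give the values $3,k^{1/2},k^{2/3},k^{3/4},\dots$, and $\beta=\C$ once $\C\ge k$. We show that $\beta$ is the optimal base throughout this range. We begin with the algorithm. Here $W\ge2$ is an upper bound on the weights.

\begin{restatable}{theorem}{thmAlg}\label{thm:alg}
Given a tree decomposition of width $k$, \CCFw can be solved in time $2^{\bO(k)}\beta^k(nW)^{\bO(1)}$, and in time $3^k(nW)^{\bO(1)}$ if $\C=3$. For a path decomposition, both bounds hold with $\log W$ in place of $W$. For every tree decomposition, the problem can also be solved in time $2^{\bO(k)}\max\{\C^2,\beta\}^k(n\log W)^{\bO(1)}$.
\end{restatable}

Since $\beta\ge\sqrt k$ for $\C\ge4$, the dependence on $k$ in the first sentence is always $\beta^{k+o(k)}$. Compared with~\cite{FGM25}, it drops from about $k^k$ to $3^k$ for $\C=3$, from $k^k$ to $k^{k/2}$ for $\C=4$, and from $k^{3k}$ to $k^k$ for $\C=k$.

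We next show that this is optimal. A function $\gamma:\mathbb N\to\{3,4,\dots\}$ is \emph{regular} if it is non-decreasing, is computable in time polynomial in $k$, and satisfies $\gamma(k+1)=\bO(\gamma(k))$. Examples are the constants, $\lceil k^a\rceil+2$ for rational $a>0$, and $2^k+2$.

\begin{restatable}{theorem}{thmExp}\label{thm:exp}
Let $\gamma$ be regular. Consider the instances of \CCF that are given with an integer $k$ and a path decomposition of width at most $k$, and have $\C=\gamma(k)$. The infimum of all $\alpha\geq 0$ such that these instances can be solved in time $\beta^{\alpha k}n^{\bO(1)}$ equals $\sigma$. In particular, time $\beta^{(1-\eps)k}n^{\bO(1)}$ is possible for some $\eps>0$ if and only if the pw-SETH fails.
\end{restatable}

A path decomposition is a tree decomposition, so the lower bound also holds for treewidth. The same reduction answers the question of~\cite{FGM25} in the negative, already for $\C=4$. It also covers constant $k$ and unbounded $\C$.

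\begin{restatable}{corollary}{corLower}\label{cor:lower}
Even when a path decomposition of width $k$ is given, \CCF cannot be solved
\begin{enumerate}
\item[(i)] in time $2^{o(k\log k)}n^{\bO(1)}$ for any fixed $\C\ge4$, unless the pw-ETH fails;
\item[(ii)] in time $f(k)\,\C^{(1-\eps)k}n^{\bO(1)}$ for any function $f$ and $\eps>0$, unless the pw-SETH fails.
\end{enumerate}
\end{restatable}

The two theorems settle the exponent for polynomially bounded weights. They also settle it for binary weights if the decomposition is a path, or if $4\le\C\le\sqrt k$, since then $\C^2=\bO(\beta)$. We do not settle the remaining case of binary weights on tree decompositions. Our last result is evidence that the answer there is different for large $\C$.

\begin{restatable}{theorem}{thmCut}\label{thm:cut}
Suppose that \CCFw can be solved in time $f(k)\,\C^{\alpha k}(n\log W)^{\bO(1)}$, given a tree decomposition of width $k$. Then, for every $\eps>0$, \textsc{Weighted Max Cut} on $N$ vertices with weights at most $W$ can be solved in time $5^{(\alpha+\eps)N/3}(N\log W)^{\bO(1)}$.
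\end{restatable}

For $\alpha=1$ this gives $1.71^N$, and every $\alpha<1.29$ beats $2^N$. We know of no $1.71^N$ algorithm for binary weights. Obtaining one from the reduction of Williams~\cite{W05} would require a $(\min,+)$ matrix product with exponent about $2.32$.

The closest earlier lower bounds concern other problems. Esmer and Marx~\cite{EM25} excluded time $2^{o(k\log k)}n^{\bO(1)}$ under the ETH for \textsc{$H$-Partition} when $H$ is not a block graph. Building on~\cite{LMS18}, they store a permutation in the way that copies of $H$ cross a separator, and we use this idea. Lampis~\cite{L25} proved pw-SETH-equivalent bounds of the form $k^{(1-\eps)k}$ for \textsc{Coloring} and $n^{(1-\eps)k}$ for \textsc{List Coloring}, and we follow his pattern of reducing in both directions. Other borrowed tools are credited where they appear.

\section{Preliminaries}

\subsection{Problem Formulation}
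We write $[m]=\{1,\dots,m\}$, and logarithms are binary. The input is a graph $G=(V,E)$ on $n$ vertices, weights $w:E\to\{0,\dots,W\}$ and a capacity $\C$. For $X\subseteq V$, let $e(X)$ and $w(X)$ be the number and the total weight of the edges of $G[X]$. Let $w(v,X)$ be the total weight of the edges between $v$ and $X$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ by $X+v$ and $X-v$.

A \emph{$\C$-partition} is a partition $\Par$ into sets of size at most $\C$, called \emph{coalitions}. Its \emph{value} is $\sum_{X\in\Par}w(X)$. The task is to compute the largest value $\opt_\C(G)$ of a $\C$-partition of $V$. In the algorithms we may assume $3\le\C\le n$ and $1\le k\le n$.

\subsection{Structural parameters}
We use tree and path decompositions as in~\cite{book}, and assume that they have polynomially many bags. In polynomial time, a decomposition can be made \emph{nice} without increasing its width. It is then rooted, the root and the leaves have empty bags, and every inner node introduces a vertex, forgets a vertex, or joins two children that have the same bag as itself. A nice path decomposition has no joins. We write $B_t$ for the bag of a node $t$, and $V_t$ for the union of the bags in the subtree of $t$.

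A decomposition of a formula is a decomposition of its primal graph, in which two variables are adjacent if they share a clause. Clauses have at most three literals, on distinct variables.

\subsection{Satisfiability and bounded space}
We need a space-efficient form of the Cook--Levin construction, in the spirit of Iwata and Yoshida~\cite{IY15}.

\begin{lemma}\label{lem:tableau}
Fix a non-deterministic Turing machine with a read-only input tape, a binary main tape and some auxiliary tapes. Suppose that on input $y$ it uses $s$ main cells, $\bO(\log L)$ auxiliary cells and at most $L$ steps, where $L\ge|y|+s$. In time $L^{\bO(1)}$ we can build a $3$-CNF formula with designated variables $z_1,\dots,z_s$ and a path decomposition of width $s+\bO(\log L)$, with the following property. An assignment to $z$ extends to a satisfying assignment if and only if the machine can accept $y$ when its main tape initially holds $z$.
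\end{lemma}

\begin{proof}
The \emph{control} consists of the machine state, the head positions and the auxiliary tapes. It takes $\bO(\log L)$ bits. We keep variables for the current control and the current main tape in the bag.

For each of the $L$ steps, introduce variables for the next control, the bit read and the bit written, and require a legal transition. A halted machine stays unchanged. Then go through the main cells one by one. For each cell, introduce its new value, relate it to the old value, the head position and the two bits, and forget the old value. Finally, require the first control to be initial and the last one to be accepting.

Every constraint has $\bO(\log L)$ variables, so it has a CNF of size $L^{\bO(1)}$. Splitting the long clauses by chains of new variables adds $\bO(1)$ to the width.
\end{proof}

\section{FPT Algorithm parameterized by treewidth and $\C$}\label{sec:alg}

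\noindent\textbf{High-level idea.}
A coalition has to be remembered at a bag only if it has a vertex strictly on each side of the bag. In that case at most $\C-2$ of its vertices lie in the bag, which is the source of the exponent $1-1/(\C-2)$. A remembered coalition has one size counter, and each of its further vertices in the bag costs one pointer. So a vertex contributes a factor of $\C$ or of $k$, but not both.

\step{The states.}
Fix a nice decomposition. A \emph{state} of a node $t$ is a set $S$ of pairs $(A,\ell)$. The sets $A$, called \emph{blocks}, are disjoint non-empty subsets of $B_t$, and
\[
|A|\le\C-2,\qquad 0\le\ell\le\C-1-|A|.
\]
We call $\ell$ the \emph{load} of $A$. A vertex of $B_t$ that lies in no block is \emph{closed}.

The \emph{trace} of a coalition $X$ is $X\cap B_t$. A $\C$-partition of $V_t$ \emph{fits} $S$ if, for each $(A,\ell)\in S$, it has a coalition $X$ with trace $A$ and $|X\setminus B_t|\le\ell$. Every trace is then either a block or a set of closed vertices. Let $f_t(S)$ be the largest value of a partition that fits $S$. We have $f_t(\emptyset)=0$ at a leaf and $f_t(\emptyset)=\opt_\C(G)$ at the root. For a set $Y$, put $\sg(Y)=\{(\{y\},0):y\in Y\}$.

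\begin{lemma}[Introduce nodes]\label{lem:intro}
Let $t$ introduce $v$, and let $c$ be its child. If $v\in A$ for some $(A,\ell)\in S$, then $f_t(S)=f_c(S')+w(v,A-v)$. Here $S'$ arises by replacing $(A,\ell)$ with $(A-v,\ell)$, or by deleting it if $A=\{v\}$. If $v$ is closed, then $f_t(S)$ is the maximum of the following values, over all sets $Y\subseteq B_c$ of closed vertices:
\begin{enumerate}
\item[(a)] $f_c(S\cup\sg(Y))+w(Y+v)$, if $|Y|\le\C-1$;
\item[(b)] $f_c(S\cup\{(Y,\C-1-|Y|)\})+w(v,Y)$, if $1\le|Y|\le\C-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $v$ has no neighbor in $V_t\setminus B_t$. The first formula follows by removing $v$ from its coalition and, conversely, adding it to the coalition with trace $A-v$ (or as a singleton if $A=\{v\}$).

Let $v$ be closed. The value in (a) is attained by merging $v$ with the singletons of $Y$. The value in (b) is attained by adding $v$ to the coalition with trace $Y$, which has at most $\C-1$ vertices.

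Conversely, take a partition that fits $S$, let $X$ be the coalition of $v$, and let $Y=X\cap B_c$. If $Y=\emptyset$ or $X=Y+v$, remove $v$ and split $Y$ into singletons; this gives (a). Otherwise $X$ has a vertex outside $B_t$, so $1\le|Y|\le\C-2$, and removing $v$ gives (b).
\end{proof}

\begin{lemma}[Forget nodes]\label{lem:forget}
Let $t$ forget $v$, and let $c$ be its child. Then $f_t(S)$ is the maximum of $f_c(S)$ and the following values, over all $(A,\ell)\in S$ with $\ell\ge1$, where $S^-=S\setminus\{(A,\ell)\}$:
\begin{enumerate}
\item[(a)] $f_c(S^-\cup\{(A+v,\ell-1)\})$, if $|A|\le\C-3$;
\item[(b)] $f_c(S^-\cup\sg(A+v))+w(A+v)$, if $|A|=\C-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition that fits one of the listed states of $c$ also fits $S$ at $t$, after merging the singletons of $A+v$ in case (b).

Conversely, take a partition that fits $S$ at $t$, and let $X$ be the coalition of $v$. If $X$ meets no block, the partition fits $S$ at $c$. Otherwise $X\cap B_t=A$ for some $(A,\ell)\in S$ with $\ell\ge1$. If $|A|\le\C-3$, we are in case (a). If $|A|=\C-2$, then $\ell=1$ and $X=A+v$, and splitting $X$ into singletons gives (b).
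\end{proof}

For joins we describe states in a second way. A \emph{frame} is a partition $\Q$ of $B_t$ into parts of size at most $\C-2$. A \emph{load vector} $\ell$ of $\Q$ gives each part $A$ an integer $0\le\ell_A\le\C-|A|$. It defines the state
\[
S(\Q,\ell)=\{(A,\ell_A):A\in\Q,\ \ell_A<\C-|A|\}.
\]
Every state arises in this way, since each closed vertex can be made a part with load $\C-1$.

\begin{lemma}[Join nodes]\label{lem:join}
Let $t$ have children $c_1$ and $c_2$. Then $f_t(S)$ is the maximum of
\[
f_{c_1}(S(\Q,\ell^1))+f_{c_2}(S(\Q,\ell^2))-\sum_{A\in\Q}w(A)
\]
over all frames $\Q$ and load vectors $\ell^1,\ell^2$ such that $\ell^1+\ell^2$ is a load vector and $S(\Q,\ell^1+\ell^2)=S$.
\end{lemma}

\begin{proof}
Take partitions $\Par_1,\Par_2$ that fit the two child states, and treat each $A\in\Q$ as follows.
\begin{itemize}
\item If $A$ is a block of both states, unite the two coalitions with trace $A$. The union has at most $\ell^1_A+\ell^2_A\le\C-|A|$ vertices outside $B_t$.
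\item Otherwise, by symmetry, $\ell^1_A=\C-|A|$ and $\ell^2_A=0$. Then $A$ itself is a coalition of $\Par_2$, and we discard it.
\end{itemize}
The operation for $A$ affects only coalitions with trace $A$, and it leaves each vertex of $A$ in exactly one coalition. We thus obtain a $\C$-partition of $V_t$. It fits $S$, because each block of $S$ falls under the first case. There are no edges between $V_{c_1}\setminus B_t$ and $V_{c_2}\setminus B_t$, so each operation lowers the total value by exactly $w(A)$.

Conversely, let $\Par$ fit $S$. We build $\Q,\ell^1,\ell^2,\Par_1,\Par_2$ one coalition at a time. For $X\in\Par$, let $A=X\cap B_t$ and $X_i=(X\cap V_{c_i})\setminus B_t$.
\begin{itemize}
\item If $A=\emptyset$, put $X_i$ into $\Par_i$, unless it is empty.
\item If $(A,\ell)\in S$, put $A$ into $\Q$ with $\ell^1_A=|X_1|$ and $\ell^2_A=\ell-|X_1|$, and put $A\cup X_i$ into $\Par_i$.
\item If $A\neq\emptyset$ consists of closed vertices and $X_1,X_2\ne\emptyset$, then $|A|\le\C-2$. Proceed as in the previous case with $\ell=\C-|A|$.
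\item Otherwise $A$ consists of closed vertices and, by symmetry, $X_2=\emptyset$. Put $X$ into $\Par_1$. Put each singleton of $A$ into $\Par_2$, and into $\Q$ with loads $\C-1$ in $\ell^1$ and $0$ in $\ell^2$.
\end{itemize}
Then $\Par_i$ fits $S(\Q,\ell^i)$ and $S(\Q,\ell^1+\ell^2)=S$. The value of $\Par$ is the sum of the values of $\Par_1$ and $\Par_2$ minus $\sum_{A\in\Q}w(A)$.
\end{proof}

We can now prove the upper bound.

\thmAlg*

\begin{proof}
Put $d=\C-2$ and $h=|B_t|\le k+1$. A frame with $j$ parts has $h/d\le j\le h$. There are at most $\binom hj h^{h-j}$ such frames: choose one vertex from each part, and assign the other vertices to the chosen ones. Let $x\in\{\C,\C^2\}$. The expression $x^jh^{h-j}$ is largest at an end of the range of $j$, and $x^{1/d}\le9$. Hence
\begin{equation}\label{eq:count}
\sum_{\Q}x^{|\Q|}\le 2^h\max\{x^h,\;x^{h/d}h^{h-h/d}\}\le 2^{\bO(k)}\max\{x,\beta\}^{k+1}.
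\end{equation}
A frame has at most $\C^{|\Q|}$ load vectors, so a node has $2^{\bO(k)}\beta^{k+1}$ states. For $\C=3$ there is a single frame, and there are at most $3^{k+1}$ states.

Lemmas~\ref{lem:intro} and~\ref{lem:forget} use $2^{\bO(k)}$ table entries per state, and only $\bO(k^2)$ if $\C=3$. This proves the bounds for path decompositions. Trying all pairs of load vectors in Lemma~\ref{lem:join}, and using~\eqref{eq:count} with $x=\C^2$, proves the last bound.

For the first two bounds we compute joins by polynomial multiplication, detecting carries through digit sums as in~\cite{CP10,vR20}. Fix a frame $\Q$. Let $\langle\ell\rangle$ be the integer whose digits in base $\C$ are the entries of $\ell$, and let $|\ell|$ be their sum. For $i\in\{1,2\}$ define
\[
F_i=\sum_\ell \xi^{\langle\ell\rangle}\,\eta^{|\ell|}\,\zeta^{f_{c_i}(S(\Q,\ell))}.
\]
Each carry in an addition lowers the digit sum. Thus $\ell^1+\ell^2=\ell$ holds if and only if $\langle\ell^1\rangle+\langle\ell^2\rangle=\langle\ell\rangle$ and $|\ell^1|+|\ell^2|=|\ell|$. The best sum of table entries over all pairs with $\ell^1+\ell^2=\ell$ is therefore the degree in $\zeta$ of the coefficient of $\xi^{\langle\ell\rangle}\eta^{|\ell|}$ in $F_1F_2$. The fast Fourier transform computes $F_1F_2$ in time $\C^{|\Q|}(nW)^{\bO(1)}$. Summing over the frames completes the proof.
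\end{proof}

\section{Intractability for path-width}

Theorem~\ref{thm:exp} rests on the following reduction, which is uniform in $\C$ and $k$.

\begin{restatable}{proposition}{propRed}\label{prop:red}
For every $\eps\in(0,1)$ there are $k_0$ and an algorithm with the following behavior. It receives $\C\ge3$, $k\ge k_0$, and a $3$-CNF formula $\phi$ with a path decomposition of width $p\le(1-\eps)k\log\beta(\C,k)$. It outputs an unweighted graph $G$, a path decomposition of $G$ of width at most $k$, and an integer $\tau$, such that $\phi$ is satisfiable if and only if $\opt_\C(G)\ge\tau$. Its running time is $(|\phi|+\C+k)^{\bO(1)}$, with an exponent that depends only on $\eps$.
\end{restatable}

We first cut $\phi$ into small pieces that exchange messages. We then transmit each message through a set of vertices called \emph{hubs}, at a rate of almost $\log\beta$ bits per hub. For small $\C$, the message is encoded in how the hubs are grouped into coalitions. For large $\C$, it is encoded in how much of their capacity is used.

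\subsection{Splitting the formula}

A \emph{network} with message length $b$ consists of \emph{stations} $1,2,\dots$ and \emph{links}. A link joins a \emph{sender} $i$ to a \emph{receiver} $j>i$, and it \emph{spans} the stations $i,\dots,j$. Parallel links are allowed. Each station has a $3$-CNF formula, its \emph{rule}, and different rules have disjoint variables. For each link, the rules at both ends have $b$ designated variables, which hold their \emph{copy of the message}. The network is \emph{solvable} if all rules can be satisfied so that the two copies of each message agree.

\begin{lemma}\label{lem:network}
Given $b\ge1$ and a $3$-CNF formula $\phi$ with a path decomposition of width $p$, we can build in time $(|\phi|+b)^{\bO(1)}$ a network with message length $b$ that is solvable if and only if $\phi$ is satisfiable. Each rule has at most $6b$ variables. Each station is an end of at most six links and is spanned by at most $p/b+4$ links.
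\end{lemma}

\begin{proof}
Give each variable one of $p+1$ \emph{slots}, so that variables sharing a bag have different slots. This is a greedy coloring of intervals. Divide the slots into at most $p/b+1$ \emph{registers} of $b$ slots, padding the last one. Assign each clause to a bag containing its variables, and list the clauses $c_1,c_2,\dots$ in the order of these bags.

Station $i$ \emph{touches} the at most three registers that contain slots of variables of $c_i$. A slot is \emph{fresh} at $i$ if it belongs to a variable that first occurs in $c_i$. For each touched register, the rule has $b$ variables for its old content and $b$ for its new content. The rule requires that the two agree outside the fresh slots, and that the new contents satisfy $c_i$. Join every two consecutive stations touching a register by a link. Its message is the new content at the sender and the old content at the receiver. A register contributes at most one link spanning $i$, or two if $i$ touches it. This gives the stated bounds.

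Let a variable $x$ occur first in $c_i$ and last in $c_j$. Its slot is not fresh at any station $i'$ with $i<i'\le j$, since $x$ lies in the bag of $c_{i'}$. So in a solution of the network this slot has the same value at all clauses containing $x$, and these values satisfy $\phi$. Conversely, a satisfying assignment gives a solution: write the value of each variable into its slot at its first occurrence, and keep all other slots unchanged.
\end{proof}

\subsection{Small capacities}\label{sec:small}

In this subsection $d\ge1$ is a constant and the capacity is $d+2$. Hidden constants may depend on $d$.

\step{The codes.}
Let $H$ be a set of $dq$ hubs, where $q\ge2$. A \emph{word} is a sequence $(Y_1,\dots,Y_q)$ of $d$-element subsets of $H$. Two words \emph{match} if their $2q$ entries together are the parts of a partition of $H$, each taken twice. A \emph{code} gives each message a sender word and a receiver word, so that the sender word of $z$ matches the receiver word of $z'$ if and only if $z=z'$. We use two codes.
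\begin{itemize}
\item Let $d\ge2$, $H=[d]\times[q]$ and $b=\lfloor(d-1)\log(q!)\rfloor$. Read a message as an integer smaller than $(q!)^{d-1}$. The factorial number system turns it injectively into permutations $\theta_2,\dots,\theta_d$ of $[q]$. Both words have the entries
\[
Y_a=\{(1,a),(2,\theta_2(a)),\dots,(d,\theta_d(a))\},\qquad a\in[q].
\]
Distinct messages give distinct partitions of $H$, so this is a code.
\item Let $d=1$ and $H=[q]$, with $q$ constant. Among the $2q+1$ possible sums of a vector in $\{0,1,2\}^q$, the most frequent is $q$. So for $b=\lfloor\log(3^q/(2q+1))\rfloor$, we can map the messages injectively to vectors $s\in\{0,1,2\}^q$ of sum $q$. The sender word lists each $\{h\}$ exactly $s_h$ times, and the receiver word lists it $2-s_h$ times.
\end{itemize}
In both cases $b=\bO(q\log q)$, and the words can be computed in time $q^{\bO(1)}$ and space $\bO(q\log q)$.

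\step{The construction.}
Take the network of Lemma~\ref{lem:network} for this $b$, and give each link its own set $H$ of hubs. Each end of a link gets a \emph{port} $(a,Y)$ for every $a\in[q]$ and every $d$-element set $Y\subseteq H$. Each port gets a Boolean variable.

We extend the rule of station $i$ to a formula $\psi_i$. It forces the variable of each of its ports $(a,Y)$ to be true exactly when $Y$ is the $a$-th entry of the word for its copy of that message. To obtain $\psi_i$, apply Lemma~\ref{lem:tableau} once per port, with the message and the port variable on the main tape. Concatenate the decompositions, and add the variables of the rule to every bag. Thus $\psi_i$ has size $q^{\bO(1)}$ and a path decomposition of width $\bO(q\log q)$. We make every variable $x$ occur in at least two clauses, by adding two copies of $(x\vee y)$ with a new variable $y$ where necessary.

Let $\psi=\bigwedge_i\psi_i$. By Lemma~\ref{lem:network}, $\phi$ is satisfiable if and only if $\psi$ has a satisfying assignment in which the two words of every link match.

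The graph $G_0$ has three kinds of vertices: hubs, \emph{spine vertices} and \emph{tokens}. A token is either a \emph{terminal} or a \emph{ring token}. The terminals are as follows.
\begin{itemize}
\item Each port $(a,Y)$ is a terminal, and it is adjacent to the hubs of $Y$.
\item Each end of a link has $q$ further terminals, its \emph{spares}, numbered by $[q]$.
\item Each clause of $\psi$ has as many terminals as literals. One of them is \emph{distinguished}.
\end{itemize}
A variable $x$ of $\psi$ has one \emph{use} for each clause containing it, and one more if it is the variable of a port. A use $u$ has two sets of terminals, $T^0_u$ and $T^1_u$.
\begin{itemize}
\item For a clause, $T^c_u$ consists of all its terminals if $x=c$ satisfies the clause, and of its non-distinguished terminals otherwise.
\item For a port $(a,Y)$, the set $T^0_u$ consists of the port, and $T^1_u$ consists of spare number $a$ at the same end of the link.
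\end{itemize}
Different uses of one variable involve disjoint sets of terminals.

Repeating bags if needed, assign the clauses and ports of $\psi_i$ to distinct bags that contain their variables. Let $u_1,\dots,u_\nu$ be the uses of $x$ in the order of these bags, so $\nu\ge2$. Create ring tokens $r_1,\dots,r_\nu$ for $x$, with indices modulo $\nu$. For each $j\in[\nu]$:
\begin{itemize}
\item join $r_j$ to all of $T^1_{u_j}$, and join $r_{j+1}$ to all of $T^0_{u_j}$;
\item create a clique $K_{u_j}$ on $d$ new vertices, the \emph{spine} of $u_j$, and join it completely to $\{r_j,r_{j+1}\}\cup T^0_{u_j}\cup T^1_{u_j}$.
\end{itemize}
This completes $G_0$. The rings are the truth-setting components from the classical reduction to three-dimensional matching~\cite{GJ79}.

\step{High-level idea.}
We give each vertex a price, so that no coalition has more edges than its total price. A partition that attains the total price of $G_0$ will consist of \emph{good} sets, which are of two types:
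\begin{enumerate}
\item[(A)] a spine $K_{u_j}$, together with either $r_j$ and a terminal of $T^1_{u_j}$, or $r_{j+1}$ and a terminal of $T^0_{u_j}$;
\item[(B)] a set $Y$ of $d$ hubs, together with two ports adjacent to all of $Y$.
\end{enumerate}
Sets of type (A) evaluate $\psi$, and sets of type (B) compare the two words of a link.

\step{Properties of optimal partitions of $G_0$.}
Give price $d$ to each token, price $0$ to each hub, and price $(d-1)/2+1/d$ to each spine vertex. Let $\pi(X)$ be the total price of $X$, and let $\tau_0=\pi(V(G_0))$. Every good set satisfies $e(X)=\pi(X)$. Both sides equal $\binom d2+2d+1$ for type (A), and $2d$ for type (B).

\begin{lemma}\label{lem:price}
Every $(d+2)$-partition of $G_0$ has value at most $\tau_0$, with equality if and only if all its coalitions are good.
\end{lemma}

\begin{proof}
Let $X$ be a coalition with $t$ tokens and $j$ other vertices. Let $e'$ be the number of its edges that have a token as an endpoint. Let $\delta$ be the price of its spine vertices minus the number of edges among them. Then
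\[
\pi(X)-e(X)=dt+\delta-e'.
\]
If $X$ contains $a\in[d]$ vertices of some spine, they contribute $a(d-a)/2+a/d$ to $\delta$. This is at least $1$, since it is concave in $a$ and is at least $1$ for $a=1$ and $a=d$. So $\delta$ is at least the number of spines that $X$ meets.

We claim that $e'\le dt+\delta$. We also claim that equality implies either $2j>dt$ or $(t,j)=(2,d)$. Note that every edge between tokens joins a ring token to a terminal, and that ring tokens are not adjacent to hubs.
\begin{itemize}
\item If $t=0$, then $e'=0$ and $j>0$.
\item If $t=1$, then $e'\le j\le d+1$. Moreover $e'\le d$ if $X$ meets no spine, since a token has at most $d$ hub neighbors. So $e'\le d+\delta$, and equality gives $j\ge d$.
\item If $t=2$, then $e'\le2j+1\le2d+1$. If $e'=2d+1$, the two tokens are adjacent to each other and to all $d$ other vertices. One of them is a ring token, so those vertices are spine vertices and $\delta\ge1$. Hence $e'\le2d+\delta$, and equality gives $j=d$.
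\item If $t\ge3$, then $e'\le t(d+2-t)+t^2/4<dt$, since the tokens induce a bipartite graph.
\end{itemize}
This proves both claims, and hence the bound $\tau_0$. A partition into good sets attains it.

Now consider any partition of value $\tau_0$, so that $e'=dt+\delta$ for all its coalitions. Each use accounts for $d$ spine vertices, one ring token, and one clause terminal or port. Each link accounts for a further $dq$ hubs and $2q$ spares. Therefore $\sum 2j=\sum dt$ over all coalitions, and every coalition has $(t,j)=(2,d)$.

If such a coalition meets a spine, then $\delta=1$ and $e'=2d+1$. By the third case above, it consists of one whole spine and two adjacent tokens, both adjacent to that spine. It has type (A), because different uses of a variable involve disjoint terminals. There are as many spines as ring tokens, so these coalitions contain all ring tokens. Each remaining coalition consists of two terminals and $d$ hubs and has $2d$ edges, so it has type (B).
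\end{proof}

\begin{lemma}\label{lem:small}
The formula $\phi$ is satisfiable if and only if $\opt_{d+2}(G_0)\ge\tau_0$. The graph $G_0$ has a path decomposition of width at most $dq(p/b+4)+\bO(q\log q)$, and both can be built in time $(|\phi|+q)^{\bO(1)}$. Moreover, $e(X)\le(2d+6)|X|$ for all $X\subseteq V(G_0)$.
\end{lemma}

\begin{proof}
Take a partition into good sets, and a variable $x$ with uses $u_1,\dots,u_\nu$. If $K_{u_j}$ takes $r_{j+1}$, then $K_{u_{j+1}}$ must take $r_{j+2}$. So either every $K_{u_j}$ takes $r_j$, and we set $x=1$, or every $K_{u_j}$ takes $r_{j+1}$, and we set $x=0$. The distinguished terminal of each clause is covered, so this assignment satisfies $\psi$. A port lies with a spine exactly when its variable is false. The true ports of a link therefore form sets of type (B), and these sets cover its hubs. Thus the two words of each link match, and $\phi$ is satisfiable.

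Conversely, take a satisfying assignment of $\psi$ in which the words of every link match. Give each spine the ring token prescribed by the value of its variable. In each clause, give the distinguished terminal to the spine of a true literal, and the other terminals to the other spines. The spine of a false port takes that port, and the spine of a true port $(a,Y)$ takes spare $a$. At each end of a link, exactly one port with first coordinate $a$ is true, so each spare is taken once. Since the words match, the true ports and the hubs split into sets of type (B). Lemma~\ref{lem:price} now gives the equivalence.

For the width, start from the decomposition of $\psi_i$. In each bag, replace a variable $x$ by its ring token $r_1$. Also add $r_j$ and $r_{j+1}$, where $u_j$ is the last use of $x$ at or before this bag, if there is one. Add the terminals and spines of each clause to the bag of that clause. Add each port and its spine to the bag of that port. To every bag, add the at most $6q$ spares of station $i$ and the hubs of all links spanning $i$. Concatenating these decompositions over $i$ gives a path decomposition of $G_0$ of the stated width.

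Finally, every edge has an endpoint that is a ring token, a spine vertex or a port. These vertices have degree at most $2d+6$, which gives the last claim.
\end{proof}

The last property lets us move from capacity $d+2$ to every sufficiently large capacity.

\begin{lemma}\label{lem:pad}
Suppose that $e(X)\le\Delta|X|$ for all $X\subseteq V(G_0)$, and let $\C\ge c(c+1)(\Delta+1)$ for a positive integer $c$. Let $s=\lfloor\C/c\rfloor$, and obtain $G$ by attaching $s-1$ leaves to every vertex of $G_0$. Then
\[
\opt_\C(G)=\opt_c(G_0)+(s-1)|V(G_0)|.
\]
\end{lemma}

\begin{proof}
For ``$\ge$'', put each leaf into the coalition of its neighbor. For ``$\le$'', consider a coalition that contains a set $X$ of $j\ge c+1$ vertices of $G_0$. The number of leaves attached to $X$ that lie outside the coalition is at least
\[
js-\C\ge j\Bigl(s-\frac{\C}{c+1}\Bigr)>j\Bigl(\frac{\C}{c(c+1)}-1\Bigr)\ge j\Delta\ge e(X).
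\]
So the value does not decrease if we split every such $X$ into singletons and then move each leaf to its neighbor. The result is a $c$-partition of $G_0$ with all leaves attached.
\end{proof}

\subsection{Large capacities}\label{sec:large}

We pass through the following problem, with integer parameters $g,m\ge1$. Its profits and its links between three tables are needed only in Section~\ref{sec:binary}.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textsc{Row Selection}

\textbf{Input:} Tables, links and an integer $P\ge0$. Each link joins two or three tables and has a \emph{target} in $\{0,\dots,m\}^g$. Each table is in at most six links. Each row of a table has a non-negative integer \emph{profit} and, for each link of that table, a vector in $\{0,\dots,m\}^g$.

\textbf{Question:} Can we select one row from each table, with total profit at least $P$, so that on every link the selected vectors sum to the target?
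\end{minipage}}
\end{center}

A \emph{layout} of width $r$ is a tree whose nodes hold at most $r$ links each. The nodes holding any given link must form a subtree, and for each table some node must hold all its links.

\begin{lemma}\label{lem:large}
Let $\C\ge40gm$. Given an instance of \textsc{Row Selection} with a layout of width $r$, we can build an equivalent instance of the decision version of \CCFw with capacity $\C$, together with a tree decomposition of width at most $(g+1)r+3$. The time is polynomial in $\C$ and the input size. If the layout is a path, so is the decomposition. If all profits are zero, all weights are one.
\end{lemma}

\begin{proof}
\textbf{The construction.} Consider a link that joins $a\in\{2,3\}$ tables and has target $t$. Create hubs $h_0,\dots,h_g$ for it. For $i\in[g]$, the hub $h_i$ has \emph{room} $t_i$, and a row with vector $x$ has \emph{demand} $x_i$ there. The hub $h_0$ has room $agm-\sum_it_i$, and the row has demand $gm-\sum_ix_i$ there. The selected vectors sum to $t$ if and only if the total demand at each of these hubs is at most its room. With $D=6gm$, every room is at most $D$, and so is the total demand of every row.

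We build a bipartite \emph{core} graph on \emph{bins} and \emph{items}, each with a \emph{size}.
\begin{itemize}
\item Each hub is a bin, of size $\C$ minus its room. Each row is a bin of size $\C-D$.
\item Each table has an item of size $D$, its \emph{selector}, adjacent to all its rows.
\item Each positive demand of a row at a hub is an item of that size, adjacent to the row and to the hub.
\end{itemize}
Obtain $G$ by attaching $s-1$ leaves to each core vertex of size $s$. Let $\tau$ be the number of leaves plus the number of items. Give every edge weight $\Lambda$, which is one plus the sum of all profits. Then add the profit of each row to the weight of the edge joining it to its selector. We ask whether $\opt_\C(G)\ge\Lambda\tau+P$.

\step{Properties of optimal $\C$-partitions of $G$.}
For a coalition $X$, let $i(X)$ count its items and let $e_0(X)$ count its core edges. Let $\lambda(X)$ count the leaves outside $X$ that are attached to its core vertices. The number of edges inside coalitions is
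\[
\tau-\sum_X\bigl(\lambda(X)+i(X)-e_0(X)\bigr).
\]
If $X$ has at most one bin, then $e_0(X)\le i(X)$. Suppose that it has $j\ge2$ bins. An item is adjacent to at most one hub, and a row has at most $6g+7$ core neighbors. Hence $e_0(X)\le i(X)+(6g+7)j$, whereas
\[
\lambda(X)\ge j(\C-D)-\C\ge j(\C/2-D)\ge14gj>(6g+7)j.
\]
So at most $\tau$ edges lie inside coalitions. Equality holds exactly when each leaf is with its neighbor, no two bins are together, and each item is with an adjacent bin. By the choice of $\Lambda$, every partition of value at least $\Lambda\tau$ is of this form.

In such a partition, each selector fills the coalition of one row, which we select. The demand items of that row must then lie with their hubs, so no room is exceeded. The value is $\Lambda\tau$ plus the profit of the selection. Conversely, take a selection that meets all targets. Put each selector with its selected row, and the demand items of selected rows with their hubs. Leave all other demand items with their rows, and all leaves with their neighbors. This is a $\C$-partition whose value is $\Lambda\tau$ plus the profit.

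For the decomposition, replace each link in the layout by its $g+1$ hubs. For each table, expand a node holding its links into a path. Along it, keep the selector, and go through the rows and their demand items one at a time. Leaves are also added one at a time, in copies of a bag containing their neighbor. Each bag has at most $(g+1)r+4$ vertices.
\end{proof}

\subsection{The optimal exponent}

We now combine the two constructions.

\propRed*

\begin{proof}
Let $g=\lceil4/\eps\rceil$ and $\C_0=(g+2)(g+3)(2g+7)$. We take $k_0\geq\C_0$ large enough for the estimates below, all of which depend only on $\eps$. In each of four cases we use $h=o(k)$ hubs per link, obtain width at most $h(p/b+4)+o(k)$, and ensure that
\begin{equation}\label{eq:rate}
b/h\ge(1-\eps/2)\log\beta .
\end{equation}
Then $hp/b\le k(1-\eps)/(1-\eps/2)\le(1-\eps/2)k$, so the width is at most $k$.

\step{Case 1: $\C=3$.} Use Lemma~\ref{lem:small} with $d=1$ and $h=q$. Since $b/q\to\log3$ as $q\to\infty$, a large constant $q$ gives~\eqref{eq:rate}.

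\step{Case 2: $4\le\C<\C_0$.} Use Lemma~\ref{lem:small} with $d=\C-2$, $q=\lfloor k/\log^2k\rfloor$ and $h=dq$. Then $q\log q=o(k)$ and $b/h=(1-1/d-o(1))\log k$. For large $k$ we have $\beta=k^{1-1/d}$, so~\eqref{eq:rate} holds.

\step{Case 3: $\C_0\le\C\le k$.} Use Lemma~\ref{lem:small} with $d=g$, the same $q$, and $h=dq$. Then apply Lemma~\ref{lem:pad} with $c=g+2$ and $\Delta=2g+6$. The leaves add at most one to the width. We have $b/h\ge(1-\eps/4-o(1))\log k$ and $\beta\le k$, so~\eqref{eq:rate} holds.

\step{Case 4: $\C>k$.} Let $m=\lfloor\C/(40g)\rfloor$, $b=g\lfloor\log(m+1)\rfloor$ and $h=g+1$. Identify the $b$-bit messages with distinct vectors in $\{0,\dots,m\}^g$. Turn each station of the network of Lemma~\ref{lem:network} into a table, with one row of profit zero for each satisfying assignment of its rule. A table has at most $2^{6b}\le\C^{6g}$ rows.

Every link has target $m\mathbf 1$, where $\mathbf 1$ is the all-ones vector. If a row's copy of the message is $x$, its vector is $x$ at the sender and $m\mathbf1-x$ at the receiver. With $P=0$, this is a yes-instance of \textsc{Row Selection} if and only if the network is solvable. The stations, each holding the links that span it, form a path layout of width at most $p/b+4$. Apply Lemma~\ref{lem:large}. Here $\beta=\C$ and $b/h\ge(1-\eps/4)(\log\C-\bO(1))$, so~\eqref{eq:rate} holds.
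\end{proof}

\thmExp*

\begin{proof}
\textbf{The infimum is at least $\sigma$.} Suppose that time $\beta^{\alpha k}n^{\bO(1)}$ is possible, and fix $\eps\in(0,1)$. Put $\lambda(k)=k\log\beta(\gamma(k),k)$. We have $\lambda(k)/\lambda(k-1)\to1$. This is immediate if $\gamma$ is eventually constant. Otherwise $\gamma$ tends to infinity, so $\lambda(k)=(1+o(1))k\log\max\{k,\gamma(k)\}$, and we use $\gamma(k+1)=\bO(\gamma(k))$.

Given a formula with a decomposition of width $p$, take the least $k\ge k_0$ with $p\le(1-\eps)\lambda(k)$, and let $\C=\gamma(k)$. As $p\to\infty$, we have $\lambda(k)\le(1+o(1))p/(1-\eps)$, $k=\bO(p)$ and $\C\le2^{\lambda(k)/k}=2^{o(p)}$. By Proposition~\ref{prop:red}, we can decide the formula in time $2^{(\alpha/(1-\eps)+o(1))p}|\phi|^{\bO(1)}$. Letting $\eps\to0$ gives $\alpha\ge\sigma$.

\step{The infimum is at most $\sigma$.}
Take a nice path decomposition and a threshold $\tau$. Unroll Lemmas~\ref{lem:intro} and~\ref{lem:forget} from the root to the leaf. We have $\opt_\C(G)\ge\tau$ if and only if some sequence of states, each obtained from the previous one by an option of these lemmas, collects total weight at least $\tau$. A non-deterministic machine can guess this sequence in polynomial time. It keeps the collected weight on an auxiliary tape and the current state on its main tape.

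For $\C\ge4$, store one record per vertex of the bag. A two-bit tag says whether the vertex is closed, is the first vertex of its block, or is another vertex of a block. In the second case the tag is followed by the load. In the third it is followed by the position of the first vertex of that block in the bag. If $j$ blocks cover $h\le k+1$ vertices, this takes
\[
j\log\C+(h-j)\log(k+1)+\bO(k)
\]
bits, where $h/(\C-2)\le j\le h$. As in~\eqref{eq:count}, this is at most $(k+1)\log\beta+\bO(k)$.

A transition deletes at most one block, inserts or deletes one closed record, and then adds one block or several singleton blocks. The machine does this in place by shifting the string, with $\bO(k)$ further bits to mark the vertices concerned. Each intermediate string describes a state, so it obeys the same bound. Note that $\bO(k)=o(k\log\beta)$, since $\beta\ge\sqrt k$.

For $\C=3$, a state is a string of at most $k+1$ ternary digits. Packing them in groups of $\lceil\log n\rceil$ digits takes $k\log3+o(k)+\bO(\log n)$ bits.

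In both cases, for every $\eps>0$, Lemma~\ref{lem:tableau} gives a formula of polynomial size with a path decomposition of width $(1+\eps)k\log\beta+\bO(\log n)$. It is satisfiable if and only if $\opt_\C(G)\ge\tau$. Trying all thresholds solves the instance in time $\beta^{(\sigma+\eps)(1+\eps)k}n^{\bO(1)}$.
\end{proof}

\corLower*

\begin{proof}
For (i), we have $\beta\ge\sqrt k$, so Proposition~\ref{prop:red} with $\eps=1/2$ applies with some $k=\bO(p/\log p)$. The assumed algorithm would decide $\phi$ in time $2^{o(p)}|\phi|^{\bO(1)}$.

For (ii), we may assume $\eps<1$. Apply the proposition with $\eps/2$, a constant $k\ge k_0$, and the least $\C\ge3$ such that $p\le(1-\eps/2)k\log\C$. The assumed algorithm would decide $\phi$ in time $\C^{(1-\eps)k+c}|\phi|^{\bO(1)}$, where $c$ does not depend on $k$. For $k$ large enough, this gives $\sigma<1$.
\end{proof}

\section{Weights given in binary}\label{sec:binary}

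Large weights affect our algorithm only at joins. We now show that a fast join would speed up \textsc{Weighted Max Cut}, the problem of deciding whether a graph with non-negative integer weights has a cut of weight at least $P$.

\step{High-level idea.}
As in the algorithm of Williams~\cite{W05}, we divide the objective among three parties, so that every pair of vertices is seen by one of them. The parties are the three branches at a join. They describe their views of a cut by strings $a^1,a^2,a^3$ that satisfy $a^1+a^2=a^3$. One position of these strings has five possible values but accounts for three vertices. The pattern is the support of Strassen's tensor $\sum_{i=1}^4(x_iy_0z_i+x_0y_iz_i)$ from~\cite{S87}.

\thmCut*

\begin{proof}
Fix a constant $g\ge3$. Let $L=\lceil N/(3g(g-2))\rceil$ and $M=g(g-2)L$. Add isolated vertices until there are $3M$, and divide the vertices into $M$ ordered triples.

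A cut gives the $i$-th triple a bit $y_i$, the side of its first vertex, and a number $u_i\in[4]$, which encodes the sides of the other two. Put
\[
a^1_i=y_iu_i,\qquad a^2_i=(1-y_i)u_i,\qquad a^3_i=u_i.
\]
Cuts correspond bijectively to the choices of $a^1,a^2\in\{0,\dots,4\}^M$ and $a^3\in[4]^M$ such that $a^1+a^2=a^3$ and the supports of $a^1$ and $a^2$ are disjoint.

The weight of the cut can be written as $F_1(a^1)+F_2(a^2)+F_3(a^3)$, as follows. The function $F_3$ counts the cut edges with no first vertex as an endpoint. The function $F_1$ counts the cut edges between first vertices. A cut edge between a first vertex and a non-first vertex of the $i$-th triple is counted by $F_1$ if $y_i=1$, and by $F_2$ otherwise. Each of $a^1$ and $a^2$ determines $y$ position by position. So each $F_j$ is a sum of non-negative terms, each depending on at most two positions of $a^j$.

\step{The construction.}
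Divide the positions into $g$ \emph{groups} of $(g-2)L$ positions, and let $m=4g\cdot5^L$. For a string $a$ on one group, define $\enc(a)\in\{0,\dots,m\}^g$ as follows. Its first $g-2$ entries are the consecutive pieces of $a$ of length $L$, read in base $5$. Its last two entries are the digit sum of $a$ and the number of its non-zero digits.

The map $\enc$ is injective. On a group, $\enc(a^1)+\enc(a^2)=\enc(a^3)$ holds if and only if $a^1+a^2=a^3$ and the supports of $a^1$ and $a^2$ are disjoint. Indeed, the digit sums exclude carries, and the last entries then exclude overlaps.

For each $j\in[3]$ and each pair of groups, create a table whose rows are the possible values of $a^j$ on these two groups. Assign every term of $F_j$ to one table that contains its positions. The profit of a row is the sum of the terms assigned to its table.

Order the tables of each $j$ arbitrarily. All links have target $m\mathbf1$. For each group, create the following links.
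\begin{itemize}
\item Join every two consecutive tables of the same $j$ that contain the group. The vectors are $\enc(a^j)$ at the earlier table and $m\mathbf1-\enc(a^j)$ at the later one.
\item Join the last tables containing the group for $j=1,2,3$. The vectors are $\enc(a^1)$, $\enc(a^2)$ and $m\mathbf1-\enc(a^3)$.
\end{itemize}
Each table is in at most four links. The selections that meet all targets correspond to cuts, and profit equals weight.

For the layout, take three paths with one node per table, and attach their last nodes to a common center. Each link is held by the smallest subtree containing its tables. The center holds $g$ links, and every other node holds at most $g+2$.

Apply Lemma~\ref{lem:large} with $\C=40gm=\bO(5^L)$. We obtain width at most $k=(g+1)(g+2)+3$, which is a constant, and an instance of size $5^{\bO(N/g)}(N\log W)^{\bO(1)}$. Since $Lk\le(1+\bO(1/g))N/3+\bO(k)$, the assumed algorithm runs in time $5^{(\alpha+\bO(1/g))N/3}(N\log W)^{\bO(1)}$. Choose $g$ large enough.
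\end{proof}

\section{Conclusion}

For polynomially bounded weights, we showed that \CCFw can be solved with dependence $\max\{\C,k^{1-1/(\C-2)}\}^{k+o(k)}$ on the width $k$ of a given tree decomposition. Under the pw-SETH this is optimal, both for constant and for growing capacities. On unweighted instances with a path decomposition, the best exponent is the same constant $\sigma$ for every regular growth rate of $\C$.

The main case left open is that of binary weights on tree decompositions. For large $\C$, the optimal base is at most $\C^2$, and it is at least $\C^{1.29}$ unless \textsc{Weighted Max Cut} can be solved in time $\bO^*(1.999^N)$. For a fixed frame, a join is a single $(\max,+)$-convolution of length $(2\C)^{|\Q|}$. The recent subquadratic algorithms for this operation~\cite{AV26} therefore suggest that the exponent $2$ is not the final answer. The exact base for $\C=3$ with binary weights is also open. Finally, it would be interesting to know whether $\beta$ remains the optimal base for tree-depth or for the feedback vertex number.

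\end{document}
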